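\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sph}{\mathbb{S}}
\allowdisplaybreaks

\begin{document}

\title[Minimal hypersurfaces in $\Sph^5$ with constant $S$ and $H_3$]{A short proof of the classification of closed minimal hypersurfaces in $\Sph^5$ with constant scalar curvature and constant third mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Xu and Zhao showed that a closed minimal hypersurface of $\Sph^5$ is isoparametric if its scalar curvature and its third mean curvature $H_3$ are constant. Their proof depends on a theorem of Deng--Gu--Wei for $H_3=0$ and on a theorem of Cheng--Li for hypersurfaces with distinct principal curvatures. We give a short proof of the full statement which uses neither. It consists of one pointwise argument, one divergence formula and the Gauss--Bonnet--Chern theorem, and it needs no cut-off estimates.
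\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be the squared norm of the second fundamental form of a closed minimal hypersurface $M^n$ in the unit sphere $\Sph^{n+1}$. The scalar curvature of $M^n$ is $n(n-1)-S$. The study of the possible values of $S$ began with the following result.

\begin{theorem}
\textup{(Simons \cite{Simons}, Chern--do Carmo--Kobayashi \cite{CdCK}, Lawson \cite{Lawson})} If $S\leqslant n$ everywhere, then $M^n$ is totally geodesic or a minimal Clifford hypersurface.
\end{theorem}

Chern asked whether the constant values of $S$ form a discrete set in each dimension. His question is now usually posed in a stronger form.

\begin{conjecture}\label{conj}
\textup{(Chern's conjecture, strong form)} A closed minimal hypersurface of $\Sph^{n+1}$ with constant $S$ is isoparametric, that is, its principal curvatures are constant.
\end{conjecture}

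Peng--Terng \cite{PT} found a second gap for $S$, and Chang \cite{Chang} settled the case $n=3$. Much of the later work uses a differential form introduced by de Almeida--Brito \cite{AB} for $n=3$. Tang--Wei--Yan \cite{TWY} and Tang--Yan \cite{TY} carried this method to all dimensions, assuming that the scalar curvature is nonnegative and that the first $n-1$ power sums of the principal curvatures are constant. Cheng--Lipa--Zhou \cite{CLZ} treat the same problem through a divergence identity.

For $n=4$, the case of nonnegative scalar curvature and constant third mean curvature $H_3$ was also studied in \cite{LSS,TangYang,SX}. The next two theorems make no assumption on the sign of the scalar curvature.

\begin{theorem}\label{thm:DGW}
\textup{(Deng--Gu--Wei \cite{DGW})} Conjecture \ref{conj} holds for $n=4$ if $H_3=0$.
\end{theorem}

\begin{theorem}\label{thm:CL}
\textup{(Cheng--Li \cite{CL})} Conjecture \ref{conj} holds for $n=4$ if both $H_3$ and the number of distinct principal curvatures are constant.
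\end{theorem}

He--Xu--Zhao combined these two theorems with a cut-off argument near the points where principal curvatures meet. They obtained the following classification, of which we give a new proof.

\begin{theorem}\label{mthm}
\textup{(He--Xu--Zhao \cite{HXZ})} Let $M^4$ be a closed connected minimal hypersurface immersed in $\Sph^5$. If the scalar curvature and $H_3$ are constant, then $M^4$ is isoparametric. Its image is an equator, one of the products $\Sph^2(\frac{\sqrt2}{2})\times\Sph^2(\frac{\sqrt2}{2})$ and $\Sph^1(\frac12)\times\Sph^3(\frac{\sqrt3}{2})$, or Cartan's minimal hypersurface. Accordingly $S\in\{0,4,12\}$.
\end{theorem}

\begin{remark}
The proof in \cite{HXZ} ends by reducing to Theorem \ref{thm:DGW}, and so does the extension to Willmore hypersurfaces of constant mean curvature by Deng--Kou \cite{DK}. Here Theorems \ref{thm:DGW} and \ref{thm:CL} are not used; they are recovered as special cases. We quote only Simons' identity, the analyticity of minimal hypersurfaces and the Gauss--Bonnet--Chern theorem. The classification of isoparametric hypersurfaces enters at the very end, to name the examples.

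There are three simplifications. First, our vector fields are linear combinations of the fields $(A-\mu I)^{-2}\nabla K$, where $A$ is the shape operator, $K=\det A$, and $\mu$ is a critical point of the characteristic polynomial. Since $(A-\mu I)^{-2}$ is positive, the boundary terms have an evident sign, and this replaces the cut-off estimates. Second, the case $H_3=0$, including negative scalar curvature, follows by integrating three instances of the formula that handles $H_3\neq0$. Third, a point with two double principal curvatures is dealt with in a few lines by using isotropic vectors.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The $3$-form in the proof of Lemma \ref{lem:div} is that of \cite{AB,TWY} with weights inserted. The weight $\lambda_i+\lambda_j$ and formula \eqref{eq:CL} are due to Cheng--Li \cite{CL}. Weights given by general divided differences appear in the work of Ge--Liu--Luo--Yan \cite{GLLY} on the case where $S$ and $K$ are constant. That paper also combines such forms with $\chi(M)=0$ and the Gauss--Bonnet--Chern theorem. The description of the degenerate set by level sets of $K$, and the sign relation \eqref{eq:double}, are as in \cite{HXZ}. The statement of Theorem \ref{thm:two} is contained in \cite{DGW,HXZ}.
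\end{remark}

Section \ref{sec:pre} fixes the notation. Section \ref{sec:two} treats hypersurfaces having a point with at most two distinct principal curvatures. Section \ref{sec:main} derives the divergence formula and proves Theorem \ref{mthm}.

\section{Preliminaries}\label{sec:pre}

Throughout, $M$ satisfies the hypotheses of Theorem \ref{mthm}. Passing to a double cover if necessary, we assume that $M$ is oriented, so that it has a global unit normal. Let $A=(h_{ij})$ be the shape operator and $\lambda_1\leqslant\dots\leqslant\lambda_4$ its eigenvalues. Put
\[
f_k=\tr A^k,\qquad K=\det A,\qquad s=\tfrac12S,\qquad f=f_3=12H_3 .
\]
Thus $f_1=0$, and $s$ and $f$ are constants.

In a local orthonormal frame $\{e_i\}$ with dual coframe $\{\omega_i\}$, the structure equations and the Gauss equation are
\begin{gather}
d\omega_i=\sum_j\omega_{ij}\wedge\omega_j,\qquad
d\omega_{ij}=\sum_k\omega_{ik}\wedge\omega_{kj}-\frac12\sum_{k,l}R_{ijkl}\,\omega_k\wedge\omega_l,\label{eq:structure}\\
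R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+h_{ik}h_{jl}-h_{il}h_{jk}.\label{eq:gauss}
\end{gather}
We write $h_{ijk}$ and $h_{ijkl}$ for the components of $\nabla A$ and $\nabla^2A$. By the Codazzi equation, both are symmetric in $i,j,k$. In a principal frame the Ricci identity reads
\begin{equation}\label{eq:ricci}
h_{ijkl}-h_{ijlk}=(\lambda_i-\lambda_j)R_{ijkl}.
\end{equation}

We use three classical facts. Since $S$ is constant, Simons' identity \cite{Simons} gives
\begin{equation}\label{eq:simons}
|\nabla A|^2=S(S-4).
\end{equation}
The Gauss--Bonnet--Chern theorem \cite{Chern} gives
\begin{equation}\label{eq:GB}
4\pi^2\chi(M)=\int_M(3-s+3K)\,\vol;
\end{equation}
the integrand is the sum of $(1+\lambda_i\lambda_j)(1+\lambda_k\lambda_l)$ over the three splittings of $\{1,2,3,4\}$ into two pairs. Finally, minimal hypersurfaces of the sphere are real analytic \cite{Morrey}, so $K$ is a real analytic function.

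The characteristic polynomial of $A$ is
\begin{equation}\label{eq:p}
p(x)=\prod_i(x-\lambda_i)=x^4-sx^2-\tfrac13fx+K .
\end{equation}
Only its constant term depends on the point of $M$. Hence \emph{$M$ is isoparametric if and only if $K$ is constant}. The derivative $p'(x)=4x^3-2sx-\frac13f$ is a fixed polynomial, and its roots are real by Rolle's theorem.

\begin{lemma}\label{lem:roots}
Let $\mu$ be a root of $p'$. Then $p(\mu)p''(\mu)<0$ at every point of $M$ where $p(\mu)\neq0$. If $\mu$ is a multiple root of $p'$, then $K$ is constant.
\end{lemma}

\begin{proof}
Where $p(\mu)\ne0$, we have $p''(\mu)/p(\mu)=(p'/p)'(\mu)=-\sum_i(\mu-\lambda_i)^{-2}<0$. So if $p''(\mu)=0$, then $p(\mu)=0$ on all of $M$, and this determines $K$.
\end{proof}

\section{A point with at most two distinct principal curvatures}\label{sec:two}

\begin{theorem}\label{thm:two}
If $M$ has at most two distinct principal curvatures at some point, then $K$ is constant.
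\end{theorem}

\begin{proof}
\textbf{Case I:} a principal curvature of multiplicity at least three.

It is a multiple root of $p'$, so Lemma \ref{lem:roots} applies.

\medskip
\textbf{Case II:} principal curvatures $a,a,-a,-a$ with $a>0$.

By \eqref{eq:simons}, it is enough to show that $\nabla A=0$ at this one point. Suppose that $\nabla A\neq0$ there. Extend the metric and all tensors at the point complex multilinearly, and use vectors as indices. Let $A_z$ and $A_{yz}$ be the symmetric matrices $(h_{ijz})$ and $(h_{ijyz})$.

Take orthonormal bases $\{E_1,E_2\}$ and $\{E_3,E_4\}$ of the eigenspaces of $a$ and $-a$, and form the isotropic vectors
\[
u=\tfrac1{\sqrt2}(E_1+\sqrt{-1}\,E_2),\qquad v=\tfrac1{\sqrt2}(E_3+\sqrt{-1}\,E_4).
\]
A symmetric matrix $B$ satisfies $\tr B=2(B_{u\bar u}+B_{v\bar v})$ and $\tr(AB)=2a(B_{u\bar u}-B_{v\bar v})$. Differentiating $\tr A=0$ and $\tr A^2=S$ once and twice therefore gives, for all $y$ and $z$,
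\begin{equation}\label{eq:tr12}
h_{u\bar uz}=h_{v\bar vz}=0,\qquad
-4a\,h_{u\bar uyz}=4a\,h_{v\bar vyz}=\tr(A_yA_z).
\end{equation}
Next differentiate $\tr A^3=f$ twice and three times along a geodesic. The terms of highest order vanish, because $A^2=a^2I$ at the point and $\tr A\equiv0$. What remains is
\begin{equation}\label{eq:tr3}
\tr(AA_z^2)=0,\qquad \tr(A_z^3)+3\tr(AA_zA_{zz})=0 .
\end{equation}
These identities are polynomial in $z$, so they hold for complex $z$ as well. To evaluate them, let $C$ be any symmetric matrix. The mixed blocks cancel in $\tr(AA_zC)=\sum_{i,j}\lambda_ih_{ijz}C_{ij}$, so by \eqref{eq:tr12}
\begin{equation}\label{eq:ABC}
\tr(AA_zC)=a\big(h_{uuz}C_{\bar u\bar u}+h_{\bar u\bar uz}C_{uu}-h_{vvz}C_{\bar v\bar v}-h_{\bar v\bar vz}C_{vv}\big).
\end{equation}

The first identity in \eqref{eq:tr3} now says that $h_{uuz}h_{\bar u\bar uz}=h_{vvz}h_{\bar v\bar vz}$. Each side is a linear form in $z$ times its conjugate form. By unique factorization, after replacing $v$ with a unimodular multiple of $v$ or of $\bar v$, we have
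\[
h_{uuz}=h_{vvz}=:\ell(z)\qquad\text{for all }z .
\]
Let $L=\operatorname{span}_{\mathbb C}\{u,v\}$. By \eqref{eq:tr12}, $\ell(\bar u)=\ell(\bar v)=0$ and $h_{uv\bar u}=h_{uv\bar v}=0$. Hence every component of $\nabla A$ with indices from both $L$ and $\bar L$ vanishes. The components with all indices in $\{u,v\}$ equal $\ell(u)$ or $\ell(v)$, so $\ell|_L\neq0$.

For $z\in L$, the operator $A_z$ maps $L$ into $\bar L$ and annihilates $\bar L$. Thus $A_z^2=0$, and the second identity in \eqref{eq:tr3} becomes $\ell(z)(h_{\bar u\bar uzz}-h_{\bar v\bar vzz})=0$ by \eqref{eq:ABC}. As $\ell|_L\ne0$, it follows that
\[
h_{\bar u\bar uzz}=h_{\bar v\bar vzz}\qquad\text{for all }z\in L.
\]
Moreover, $h_{\bar v\bar vuu}-h_{uu\bar v\bar v}=2aR_{u\bar v\bar vu}=0$ by \eqref{eq:ricci} and \eqref{eq:gauss}. Therefore
\[
h_{\bar u\bar uuu}=h_{\bar v\bar vuu}=h_{uu\bar v\bar v}=\overline{h_{\bar u\bar uvv}}=\overline{h_{\bar v\bar vvv}} .
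\]
By \eqref{eq:tr12}, the two ends of this chain are $-\frac1{4a}\sum_{i,j}|h_{iju}|^2$ and $\frac1{4a}\sum_{i,j}|h_{ijv}|^2$. So $A_u=A_v=0$. Hence $\nabla A=0$ at the point, a contradiction.
\end{proof}

\section{Proof of the classification}\label{sec:main}

We assume in this section that $K$ is not constant, and we derive a contradiction.

\subsection{The multiple principal curvatures}

By Lemma \ref{lem:roots}, $p'$ has three simple roots $\mu_1<\mu_2<\mu_3$, and the functions
\[
\rho_\alpha=-\frac{p(\mu_\alpha)}{p''(\mu_\alpha)},\qquad \alpha=1,2,3,
\]
are nonnegative on $M$. Each is a nonconstant affine function of $K$. It vanishes exactly where $\mu_\alpha$ is a principal curvature, necessarily a multiple one. Hence the open set
\[
Y=\{\rho_1\rho_2\rho_3>0\}
\]
is the set where the four principal curvatures are distinct. Since $K$ is analytic and nonconstant, $M\setminus Y$ has measure zero. We will not distinguish between integrals over $Y$ and over $M$.

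By Theorem \ref{thm:two}, every point of $M\setminus Y$ has one double principal curvature $\mu$ and two simple ones. The simple ones have the form $-\mu\pm d$. Summing the cubes gives
\begin{equation}\label{eq:double}
f=-6\mu d^2,\qquad d\neq0 .
\end{equation}

\subsection{Principal frames on \texorpdfstring{$Y$}{Y}}

On $Y$ we use local oriented frames with $Ae_i=\lambda_ie_i$. We write $K_k=e_k(K)$ and
\[
p'_i=p'(\lambda_i)=\prod_{j\neq i}(\lambda_i-\lambda_j),\qquad
D=p'_1p'_2p'_3p'_4=\prod_{i<j}(\lambda_i-\lambda_j)^2>0 .
\]
From the definition of $h_{ijk}$ and the derivative of $p(\lambda_i)=0$, we get
\begin{equation}\label{eq:frame}
\omega_{ij}=\sum_k\frac{h_{ijk}}{\lambda_i-\lambda_j}\,\omega_k\quad(i\ne j),\qquad
h_{iik}=e_k(\lambda_i)=-\frac{K_k}{p'_i}.
\end{equation}

It follows that
\begin{equation}\label{eq:bounded}
|\nabla K|^2/D\quad\text{is bounded on }Y.
\end{equation}
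Indeed, at any point of $M$ two of the $p'_i$ are nonzero, say $p'_l$ and $p'_m$. If $i,j$ are the other two indices, then $K_k^2/D=h_{iik}h_{jjk}/(p'_lp'_m)$ is bounded near that point. Now use the compactness of $M$.

We also record three sums. Equation \eqref{eq:p} gives $f_4=2s^2-4K$ and $f_5=\frac53sf$, and therefore
\begin{equation}\label{eq:sums}
\sum_lp'_l=\tfrac83f,\qquad \sum_l\lambda_lp'_l=4(s^2-4K),\qquad \sum_l\lambda_l^2p'_l=4sf .
\end{equation}

\subsection{The vector fields \texorpdfstring{$X_q$}{Xq}}

Let $q$ be a polynomial of degree at most two with constant real coefficients. Define on $Y$
\[
X_q=\Big(\frac q{p'}\Big)'(A)\,\nabla K=\sum_k\Big(\frac q{p'}\Big)'(\lambda_k)\,K_k\,e_k,
\qquad
w_{ij}=\frac1{\lambda_i-\lambda_j}\int_{\lambda_j}^{\lambda_i}q(x)\,dx .
\]
Let $\{i,j,k,l\}=\{1,2,3,4\}$. Since $\sum_a\lambda_a=0$ and $\sum_{a<b}\lambda_a\lambda_b=-s$, we have
\begin{equation}\label{eq:weights}
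w_{ij}=1,\quad -\tfrac12(\lambda_k+\lambda_l),\quad \tfrac13(s+\lambda_k\lambda_l)
\qquad\text{for } q=1,\ x,\ x^2\text{ respectively.}
\end{equation}

\begin{lemma}\label{lem:div}
On $Y$,
\begin{equation}\label{eq:div}
\frac12\dv X_q=\sum_{i<j}w_{ij}(1+\lambda_i\lambda_j)+\frac1D\sum_kK_k^2\sum_{l\neq k}w_{ij}\,(\lambda_l-\lambda_k)\,p'_l ,
\end{equation}
where $\{i,j\}$ is the complement of $\{k,l\}$ in the last sum.
\end{lemma}

\begin{proof}
For an even permutation $(i,j,k,l)$ put $\Theta_{ij}=w_{ij}\,\omega_k\wedge\omega_l$, and put $\Theta_{ii}=0$. Then $\beta\wedge\Theta_{ij}=w_{ij}\,\beta(e_i,e_j)\,\vol$ for every $2$-form $\beta$. We claim that
\begin{equation}\label{eq:dTheta}
d\Theta_{ij}=\sum_m\big(\omega_{im}\wedge\Theta_{mj}+\omega_{jm}\wedge\Theta_{im}\big).
\end{equation}
For a constant $t$, the forms $\vartheta_k=(\lambda_k+t)\omega_k$ satisfy $d\vartheta_k=\sum_m\omega_{km}\wedge\vartheta_m$, by \eqref{eq:structure} and the Codazzi equation. Differentiating $\vartheta_k\wedge\vartheta_l$ gives \eqref{eq:dTheta} for the weights $(\lambda_k+t)(\lambda_l+t)$. Comparing powers of $t$ gives it for the weights $1$, $\lambda_k+\lambda_l$ and $\lambda_k\lambda_l$. The claim follows from \eqref{eq:weights} by linearity.

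Now consider the $3$-form $\Phi=\sum_{i<j}\omega_{ij}\wedge\Theta_{ij}$. By \eqref{eq:dTheta}, \eqref{eq:structure}, \eqref{eq:gauss} and \eqref{eq:frame},
\begin{align*}
d\Phi&=\sum_{i<j}\Big(d\omega_{ij}-2\sum_k\omega_{ik}\wedge\omega_{kj}\Big)\wedge\Theta_{ij}\\
&=-\sum_{i<j}w_{ij}\Big(1+\lambda_i\lambda_j+\sum_{k\neq i,j}\frac{h_{ijk}^2-h_{iik}h_{jjk}}{(\lambda_i-\lambda_k)(\lambda_j-\lambda_k)}\Big)\vol .
\end{align*}
For distinct $i,j,k$, the total coefficient of $h_{ijk}^2$ is a multiple of
\[
(\lambda_i-\lambda_j)w_{ij}+(\lambda_j-\lambda_k)w_{jk}+(\lambda_k-\lambda_i)w_{ki},
\]
which is zero by the definition of the weights. If $l$ is the fourth index, then \eqref{eq:frame} gives
\[
-\frac{h_{iik}h_{jjk}}{(\lambda_i-\lambda_k)(\lambda_j-\lambda_k)}
=\frac{(\lambda_l-\lambda_k)K_k^2}{p'_ip'_jp'_k}=\frac{(\lambda_l-\lambda_k)\,p'_l\,K_k^2}{D}.
\]
So $-d\Phi$ is the right side of \eqref{eq:div} times $\vol$.

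It remains to identify $\Phi$. We have
\[
\omega_i\wedge\Phi=\sum_{j\ne i}w_{ij}\,\omega_{ij}(e_j)\,\vol
=K_i\sum_{j\neq i}\frac{w_{ij}}{(\lambda_j-\lambda_i)\,p'_j}\,\vol
=-\frac12\Big(\frac q{p'}\Big)'(\lambda_i)\,K_i\,\vol .
\]
The last step holds because the residues of the rational function
\[
\frac1{(x-\lambda_i)^2\,p(x)}\int_{\lambda_i}^xq
\]
add up to zero, and the residue at $\lambda_i$ is $\frac12(q/p')'(\lambda_i)$. Thus $\Phi$ is the contraction of $\vol$ with $-\frac12X_q$, and $-d\Phi=\frac12\dv X_q\,\vol$.
\end{proof}

\begin{lemma}\label{lem:int}
The function $\dv X_q$ is bounded on $Y$. If $q(\mu)\geqslant0$ for every number $\mu$ that is a multiple principal curvature at some point of $M$, then
\[
\int_M\dv X_q\,\vol\leqslant0 .
\]
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{eq:div} and \eqref{eq:bounded}. Differentiating the partial fraction expansion of $q/p'$ gives
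\begin{equation}\label{eq:pf}
X_q=\sum_{\alpha=1}^3q(\mu_\alpha)Z_\alpha,\qquad Z_\alpha=(A-\mu_\alpha I)^{-2}\,\nabla\rho_\alpha .
\end{equation}
The field $Z_\alpha$ is smooth on $\{\rho_\alpha>0\}$. It is itself of the form $X_q$, so its divergence is bounded.

If $\mu_\alpha$ is nowhere a principal curvature, then $Z_\alpha$ is smooth on $M$, and $\dv Z_\alpha$ has integral zero. Otherwise $q(\mu_\alpha)\geqslant0$. In that case, for a regular value $t>0$ of $\rho_\alpha$, the divergence theorem gives
\[
\int_{\{\rho_\alpha\geqslant t\}}\dv Z_\alpha\,\vol=-\int_{\{\rho_\alpha=t\}}\frac{|(A-\mu_\alpha I)^{-1}\nabla\rho_\alpha|^2}{|\nabla\rho_\alpha|}\leqslant0 .
\]
Let $t\to0$ through regular values, and sum over $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{mthm}}

We distinguish two cases.

\medskip
\textbf{Case I:} $f\neq0$.

Take $q=-fx$. We have $\sum_{i<j}(\lambda_i+\lambda_j)(1+\lambda_i\lambda_j)=-f$. So \eqref{eq:div}, \eqref{eq:weights} and \eqref{eq:sums} give
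\begin{equation}\label{eq:CL}
\dv X_q=f^2+\frac fD\sum_{k,l}K_k^2(\lambda_l^2-\lambda_k^2)\,p'_l
=f^2\Big(1+\frac4{3D}\sum_k(3s-2\lambda_k^2)K_k^2\Big).
\end{equation}
Minimality and the Cauchy--Schwarz inequality give $\lambda_k^2\leqslant3(2s-\lambda_k^2)$, that is, $2\lambda_k^2\leqslant3s$. Hence $\dv X_q\geqslant f^2>0$. On the other hand, \eqref{eq:double} shows that $q(\mu)=6\mu^2d^2\geqslant0$ for every multiple principal curvature $\mu$. This contradicts Lemma \ref{lem:int}.

\medskip
\textbf{Case II:} $f=0$.

By \eqref{eq:double}, the only possible multiple principal curvature is $\mu_2=0$. In particular $\lambda_4$ is simple everywhere. Its eigenspaces form a line field on $M$, so $\chi(M)=0$. Let $\nu$ be the volume measure, normalized to have total mass one. Then \eqref{eq:GB} gives
\begin{equation}\label{eq:meanK}
\int K\,d\nu=\frac s3-1 .
\end{equation}

Since $p(x)=x^4-sx^2+K$, on $Y$ we have
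\[
K=\lambda_k^2(s-\lambda_k^2),\qquad (p'_k)^2=4\lambda_k^2(s^2-4K),\qquad D=16K(s^2-4K)^2 .
\]
Thus $K>0$ and $s^2-4K>0$ on $Y$. Put
\[
\xi=\sum_k\xi_ke_k=\frac{\nabla K}{\sqrt{4K(s^2-4K)}},\qquad E=\sum_k(s-\lambda_k^2)\,\xi_k^2 .
\]
Then $\xi_k^2=4(s^2-4K)K_k^2/D$, which is bounded by \eqref{eq:bounded}. For $q=1$ and $q=x^2$, formulas \eqref{eq:div}, \eqref{eq:weights} and \eqref{eq:sums} give
\begin{align}
\tfrac12\dv X_1&=6-s+|\xi|^2,\label{eq:A}\\
\tfrac32\dv X_{x^2}&=5s-s^2+6K+E.\label{eq:B}
\end{align}
We also have
\[
\tfrac12\langle\nabla K,X_1\rangle=-\sum_k\frac{p''(\lambda_k)K_k^2}{2(p'_k)^2}
=-\sum_k(6\lambda_k^2-s)(s-\lambda_k^2)\,\xi_k^2=sE-6K|\xi|^2 .
\]
Together with \eqref{eq:A}, this gives
\begin{equation}\label{eq:C}
\tfrac12\dv(KX_1)=(6-s)K+sE-5K|\xi|^2 .
\end{equation}

We now integrate these three identities. Lemma \ref{lem:int} applies to $q=1$, and $\xi\not\equiv0$ because $K$ is not constant. So \eqref{eq:A} gives
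\begin{equation}\label{eq:A'}
0<\int|\xi|^2\,d\nu\leqslant s-6 .
\end{equation}
In \eqref{eq:pf}, the fields $Z_1$ and $Z_3$ are smooth on $M$. So is $KZ_2$, because $KA^{-2}=sI-A^2$. Hence $X_{x^2}$ and $KX_1$ extend smoothly to $M$, and the right sides of \eqref{eq:B} and \eqref{eq:C} have integral zero. Using \eqref{eq:meanK}, we obtain
\begin{equation}\label{eq:BC'}
\int E\,d\nu=(s-6)(s-1),\qquad 5\int K|\xi|^2\,d\nu=(s-6)\Big(s^2-\frac43s+1\Big).
\end{equation}

Finally, the relation $K=\lambda_k^2(s-\lambda_k^2)$ yields
\[
0\leqslant\sum_k(\lambda_k^2-1)^2\xi_k^2=(s-1)^2|\xi|^2-(s-2)E-K|\xi|^2 .
\]
Integrate this, insert \eqref{eq:A'} and \eqref{eq:BC'}, and divide by $s-6>0$. The result is
\[
0\leqslant(s-1)-\frac15\Big(s^2-\frac43s+1\Big)=-\frac15\Big((s-6)\Big(s-\frac13\Big)+4\Big).
\]
This is impossible for $s>6$.

\medskip
Both cases are contradictory. Hence $K$ is constant, and $M$ is isoparametric.

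The list of examples is classical; see \cite{CR}. By M\"unzner \cite{Munzner}, the number $g$ of distinct principal curvatures is $1$, $2$, $3$, $4$ or $6$, and the multiplicities are equal when $g=3$. In dimension four this leaves $g=1,2,4$. The minimal isoparametric hypersurfaces of $\Sph^5$ with these values of $g$ are, respectively, the equator, the two Clifford products, and Cartan's minimal hypersurface \cite{Cartan,Takagi}. They have $S=4(g-1)$ \cite{PT}, so $S=0$, $4$ or $12$. \qed

\begin{thebibliography}{99}

\bibitem{AB} S. C. de Almeida and F. G. B. Brito, \emph{Closed $3$-dimensional hypersurfaces with constant mean curvature and constant scalar curvature}, Duke Math. J. \textbf{61} (1990), 195--206.

\bibitem{Cartan} \'E. Cartan, \emph{Sur des familles d'hypersurfaces isoparam\'etriques des espaces sph\'eriques \`a $5$ et \`a $9$ dimensions}, Rev. Univ. Tucum\'an Ser. A \textbf{1} (1940), 5--22.

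\bibitem{CR} T. E. Cecil and P. J. Ryan, \emph{Geometry of Hypersurfaces}, Springer, New York, 2015.

\bibitem{Chang} S. Chang, \emph{On minimal hypersurfaces with constant scalar curvatures in $S^4$}, J. Differential Geom. \textbf{37} (1993), 523--534.

\bibitem{CL} P. Cheng and T. Li, \emph{Rigidity of closed minimal hypersurface in $\Sph^5$}, arXiv:2410.19531.

\bibitem{CLZ} X. Cheng, A. Lipa and D. Zhou, \emph{Divergence identity for the scalar curvature and rigidity of Codazzi tensors}, arXiv:2601.22437.

\bibitem{Chern} S. S. Chern, \emph{A simple intrinsic proof of the Gauss--Bonnet formula for closed Riemannian manifolds}, Ann. of Math. \textbf{45} (1944), 747--752.

\bibitem{CdCK} S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, in: Functional Analysis and Related Fields, Springer, New York, 1970, 59--75.

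\bibitem{DGW} Q. Deng, H. Gu and Q. Wei, \emph{Closed Willmore minimal hypersurfaces with constant scalar curvature in $\Sph^5(1)$ are isoparametric}, Adv. Math. \textbf{314} (2017), 278--305.

\bibitem{DK} Q. Deng and Y. Kou, \emph{On the rigidity of closed CMC hypersurfaces in $\Sph^5(1)$ with constant scalar curvature}, arXiv:2608.22311.

\bibitem{GLLY} J. Ge, T. Liu, K. Luo and W. Yan, \emph{Rigidity of closed minimal hypersurfaces in $\Sph^5$}, arXiv:2606.29246.

\bibitem{HXZ} C. He, H. Xu and E. Zhao, \emph{Classification of closed minimal hypersurfaces with constant scalar curvature in $\Sph^5$}, arXiv:2603.01181.

\bibitem{Lawson} H. B. Lawson, Jr., \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. \textbf{89} (1969), 187--197.

\bibitem{LSS} T. Lusala, M. Scherfner and L. A. M. Sousa, Jr., \emph{Closed minimal Willmore hypersurfaces of $\Sph^5(1)$ with constant scalar curvature}, Asian J. Math. \textbf{9} (2005), 65--78.

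\bibitem{Morrey} C. B. Morrey, Jr., \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem{Munzner} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren, I, II}, Math. Ann. \textbf{251} (1980), 57--71, and \textbf{256} (1981), 215--232.

\bibitem{PT} C. K. Peng and C. L. Terng, \emph{Minimal hypersurfaces of spheres with constant scalar curvature}, in: Seminar on Minimal Submanifolds, Ann. of Math. Stud. \textbf{103}, Princeton Univ. Press, 1983, 177--198.

\bibitem{Simons} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.

\bibitem{SX} J. Spruck and L. Xiao, \emph{Closed minimal hypersurfaces in $\Sph^5$ with constant $S$ and $A_3$}, arXiv:2503.23194.

\bibitem{Takagi} R. Takagi, \emph{A class of hypersurfaces with constant principal curvatures in a sphere}, J. Differential Geom. \textbf{11} (1976), 225--233.

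\bibitem{TangYang} B. Tang and L. Yang, \emph{An intrinsic rigidity theorem for closed minimal hypersurfaces in $\Sph^5$ with constant nonnegative scalar curvature}, Chinese Ann. Math. Ser. B \textbf{39} (2018), 879--888.

\bibitem{TWY} Z. Tang, D. Wei and W. Yan, \emph{A sufficient condition for a hypersurface to be isoparametric}, Tohoku Math. J. \textbf{72} (2020), 493--505.

\bibitem{TY} Z. Tang and W. Yan, \emph{On the Chern conjecture for isoparametric hypersurfaces}, Sci. China Math. \textbf{66} (2023), 143--162.

\end{thebibliography}

\end{document}
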